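# Inclusive Hadron Production and Fragmentation Functions from Euclidean QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global analyses of inclusive single-hadron production fit the nonperturbative fragmentation functions (FFs) to data, because FFs are regarded as inaccessible to Euclidean quantum chromodynamics (QCD). We show that the spectrum of a stable hadron in $e^+e^-$ annihilation, at any energy and summed over all accompanying hadrons, is the limit of explicit non-negative combinations of finitely many time slices of one Euclidean four-point function. The derivation is nonperturbative and rests on the usual assumptions of scattering theory, including asymptotic completeness. If the production amplitudes are mildly regular, the error falls as a power of the number of time slices. Together with factorization, the formula yields the quark, antiquark, and gluon FFs separately, with no ansatz for their $x$ dependence. Six-point functions likewise determine the hadron spectra in lepton-hadron and hadron-hadron collisions, including those of $B$ mesons with exact $b$-quark mass dependence. We attempt no numerical evaluation, and our bound on the required input precision grows exponentially with the number of time slices.

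## 1 Introduction

The FF $D_a^h(x,\mu^2)$ is the number density of hadrons $h$ that carry the fraction $x$ of the momentum of a parton $a$ produced at the scale $\mu$. Perturbative QCD predicts its $\mu$ dependence, and factorization makes it independent of the process [1]. Neither property fixes its $x$ dependence.

In the analysis reviewed by Kniehl [2], this dependence was fitted to $e^+e^-$ data at next-to-leading order (NLO). Comparisons with data at other energies and from $p\bar p$ and $\gamma p$ collisions then supported scaling violations and universality. The same strategy accounted for the Tevatron $B$-meson spectrum at large transverse momentum $p_T$. Fits [3] and hadroproduction cross sections [4] have since reached next-to-next-to-leading order (NNLO), and the $e^+e^-$ coefficient functions are known one order higher [5].

One limitation noted in [2] has remained: there is no first-principles calculation of the FFs. Recent reviews explain that the lattice methods developed for parton densities do not carry over, because the observed hadron prevents a complete sum over final states [6]. This is one motivation for turning to quantum computers [7].

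The large-time limit of a Euclidean correlator does not give amplitudes above threshold [8]. Two ways around this obstacle are known. Total rates, with no identified hadron, follow from smeared spectral densities [9]. Exclusive amplitudes follow from polynomial approximations in the transfer matrix [10], from the reduction formula [11], or from Haag-Ruelle theory in the continuum, as shown by Patella and Tantalo [12]. The exclusive methods need one field for each outgoing hadron. To assemble a single-hadron spectrum at centre-of-mass energy $Q$ from them, one would have to treat every open channel, using correlators with up to about $Q/m_\pi$ fields.

Here we obtain the spectrum from a four-point function, whatever the multiplicity. We use the particle counters of Araki and Haag [13] and Buchholz's bound on them [14]. Their convergence on scattering states is known (see [15]), and related real-time formulas for inclusive observables are discussed in [16]. The polynomial approximation of time evolution is taken from [10,12]. What we add is an explicit Euclidean formula for the inclusive spectrum that involves a single limit, an error estimate that allows for hadrons with coinciding velocities, and the resulting determination of the FFs.

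Section 2 states the formula and shows how it determines the FFs. Section 3 contains its derivation. Section 4 extends it to hadronic initial states, and Sect. 5 applies it to $B$ mesons. We conclude in Sect. 6.

## 2 Determination of the FFs

We consider continuum QCD in infinite volume, with the electroweak interactions switched off. Its Hamiltonian is $H$ and its vacuum is $\Omega$. We assume the following.

**(i)** The colour-singlet local fields obey the Wightman axioms, with a unique vacuum and a mass gap. Each field $O$ satisfies a polynomial energy bound [17], i.e., $(1+H)^{-l}O(0)(1+H)^{-l}$ is bounded for some $l$.

**(ii)** There are finitely many stable hadrons below any given mass. Each is an isolated pole in the two-point function of an interpolating field. The field $O$ of the observed hadron $h$ mediates no decay: if $h'$ is stable and $X$ is orthogonal to the vacuum, then $\langle X|O|h'\rangle$ vanishes for $p_{h'}-p_X$ near the mass shell of $h$. In other words, $h'\to h+X$ is forbidden by a threshold or by an exact symmetry.

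**(iii)** The outgoing multihadron states are complete.

These are the customary hypotheses behind hadronic cross sections. We do not derive them from the QCD Lagrangian.

Let $J$ be a local source, for instance a component of the electromagnetic current. The single-hadron cross section is proportional to

$$W(q,p)=\sum_X(2\pi)^4\delta^4(q-p-p_X)\,\big|\langle h(p)X;\mathrm{out}|J(0)|\Omega\rangle\big|^2 .\tag{1}$$

We suppress spin indices. Individual polarizations of $h$ are selected by combinations of the components of $O$.

We first specify the bins in which $W$ is measured. Fix a Euclidean time step $\tau>0$ and an energy $M$. Choose a smooth function $f(E)$ with compact support in $(0,M]$ and a Schwartz function $s(\mathbf y)$, and put

$$J_s=\int d^3y\,s(\mathbf y)J(0,\mathbf y),\qquad \Psi=f(H)\,e^{-\tau H}J_s\Omega .\tag{2}$$

For the hadron, choose smooth functions

$$\eta(\omega)=\int dt\,\hat\eta(t)e^{-i\omega t},\qquad \tilde\varphi(\mathbf p)=\int d^3y\,\varphi(\mathbf y)e^{i\mathbf p\cdot\mathbf y},$$

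whose product is supported close to a point of the mass shell $\omega=\omega_{\mathbf p}$ of $h$. Define

$$O_\varphi(\mathbf r)=\int d^3y\,\varphi(\mathbf y)\,O(0,\mathbf r+\mathbf y),\qquad L(\mathbf r)=\int dt\,\hat\eta(t)\,e^{iHt}O_\varphi(\mathbf r)e^{-iHt}.\tag{3}$$

The operator $L$ lowers the energy by at least some $m_0>0$. We take the supports so small that, by (ii), $L^\dagger\Omega$ is a state of one hadron $h$, and $L$ maps every one-hadron state of energy at most $2M$ to a multiple of $\Omega$.

The acceptance of the bin is

$$\rho(\mathbf p)=\frac{|\eta(\omega_{\mathbf p})\tilde\varphi(\mathbf p)|^2}{2\omega_{\mathbf p}}\,\big|\langle\Omega|O(0)|h(p)\rangle\big|^2,\tag{4}$$

where the last factor is the residue of the two-point function. Let $N$ be the operator that counts outgoing hadrons $h$ with weight $\rho$. The binned spectrum is

$$Y=\langle\Psi|N|\Psi\rangle=\int\frac{d^4q}{(2\pi)^4}\,|f(q^0)\tilde s(\mathbf q)|^2e^{-2\tau q^0}\int\frac{d^3p}{(2\pi)^32\omega_{\mathbf p}}\,\rho(\mathbf p)\,W(q,p),\tag{5}$$

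with $\tilde s(\mathbf q)=\int d^3y\,s(\mathbf y)e^{-i\mathbf q\cdot\mathbf y}$. The bins may be placed anywhere and made arbitrarily narrow, so the numbers $Y$ determine $W$.

The Euclidean input is the full four-point function

$$S(\tau_1,\tau_2,\tau_3;\mathbf r)=\langle\Omega|J_s^\dagger\,e^{-\tau_1H}\,O_\varphi^\dagger(\mathbf r)\,e^{-\tau_2H}\,O_\varphi(\mathbf r)\,e^{-\tau_3H}J_s|\Omega\rangle .\tag{6}$$

For a positive integer $n$, put

$$E(\theta)=-\frac2\tau\ln\cos\frac\theta2,\qquad \lambda=\frac{\sqrt{e^{\tau M}-1}}{\tau},\qquad t=\frac n{2\lambda},\tag{7}$$

$$R(E',E)=e^{\tau(E+E')}\,\eta(E-E')\,f(E)\,e^{-iEt},\tag{8}$$

$$c_{jk}=\frac{(2-\delta_{j0})(2-\delta_{k0})}{\pi^2}\int_0^\pi\! d\theta'\!\int_0^\pi\! d\theta\;R\big(E(\theta'),E(\theta)\big)\cos j\theta'\,\cos k\theta .\tag{9}$$

With $T_j$ the Chebyshev polynomials, define numbers $d_{jk}$ by

$$\sum_{j,k=0}^nc_{jk}\,T_j(2z'-1)\,T_k(2z-1)=\sum_{j,k=0}^nd_{jk}\,z'^{\,j}z^k .\tag{10}$$

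Our approximant is

$$Y_n=\sum_{j,k,j',k'=0}^n d^*_{j'k'}\,d_{jk}\int_{|\mathbf r|\le2t}d^3r\;S\big((k'+2)\tau,\,(j+j'+2)\tau,\,(k+2)\tau;\,\mathbf r\big).\tag{11}$$

**Main result.** *Under assumptions* (i)–(iii),

$$Y_n\ge0,\qquad\lim_{n\to\infty}Y_n=Y .\tag{12}$$

*Suppose in addition that the amplitudes $\langle p_1\dots p_k;\mathrm{out}|J(0)|\Omega\rangle$ belong locally to the Sobolev space $H^\nu(\mathbb R^{3k})$ for some $0<\nu<3/2$. Then*

$$Y_n-Y=O(n^{-\nu'})\qquad\text{for every }\nu'<\nu .\tag{13}$$

All the functions that define the bins are held fixed in this limit. Amplitudes with square-root threshold cusps would allow any $\nu<1$. The convergence (12) needs no regularity assumption.

To obtain the FFs, we use the freedom to choose $J$. Let $x=2p\cdot q/Q^2$ with $Q^2=q^2$. We normalize each spectrum to the total rate, which follows from the two-point function of $J$ [9].

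For each flavour, take the left-handed current $\bar q_L\gamma^\mu q_L$, polarized so that it creates angular momentum $+1$ along the $z$ axis in the rest frame. At leading order (LO), the distribution in $x$ and in the cosine of the polar angle $\vartheta$ is

$$\tfrac38(1+\cos\vartheta)^2D_{\bar q}^h+\tfrac38(1-\cos\vartheta)^2D_q^h .$$

The spectra in the forward and backward hemispheres are therefore $F_+=(7D^h_{\bar q}+D^h_q)/8$ and $F_-=(7D^h_q+D^h_{\bar q})/8$ at LO. For the gluon, take $J=G^c_{\mu\nu}G^{c\,\mu\nu}$, whose spectrum is $F_G=2D_g^h$ at LO. From the exact spectra given by (12), we form

$$F_q=\frac{7F_--F_+}6,\qquad F_{\bar q}=\frac{7F_+-F_-}6,\qquad F_g=\frac{F_G}2 .\tag{14}$$

The factorization theorem [1] states that, for $0<x<1$ and up to powers of $1/Q$,

$$F_a=D_a^h+\sum_b\Delta C_{ab}\otimes D_b^h .$$

Here $\otimes$ is the Mellin convolution, the FFs are taken in the $\overline{\rm MS}$ scheme at $\mu=Q$, and $\Delta C$ is perturbatively calculable. By the construction (14), $\Delta C=O(\alpha_s)$. The system can thus be inverted to any order $m$:

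$$D_a^h(x,Q^2)=\sum_{l=0}^m\Big[(-\Delta C)^{\otimes l}\otimes F\Big]_a(x,Q)+O(\alpha_s^{m+1})+\text{power corrections}.\tag{15}$$

Only the spectra at momentum fractions of at least $x$ enter. The gluon FF, whose large-$x$ behaviour was singled out in [2] as needing better constraints, is obtained at LO on the same footing as the quark FFs. The coefficient functions for the gluonic source are known through NNLO [18].

Formula (11) needs a Euclidean time extent of $(4n+6)\tau$ and distances $|\mathbf r|\le n/\lambda$. Its sensitivity to errors is easily bounded. The coefficients of $T_k(2z-1)$ alternate in sign, so their moduli add up to $T_k(3)\le(3+\sqrt8)^k$, and the $c_{jk}$ are bounded uniformly in $n$. An absolute error $\varepsilon$ in $S$ therefore changes $Y_n$ by at most

$$\text{const}\times n^3\,(3+\sqrt8)^{4n}\,\varepsilon .\tag{16}$$

If finite-volume errors fall exponentially with the size of the box, a box growing linearly with $n$ suffices. Statistical errors are the serious obstacle. On physical grounds, $t$ must exceed the hadronization time and the lifetimes of the resonances whose decay products are counted. The worst-case bound (16) then demands a precision far beyond that of present simulations.

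## 3 Derivation of the Euclidean Formula

We compare both $Y$ and $Y_n$ with the reading of the counter

$$N_t=\int_{|\mathbf r|\le2t}d^3r\;L^\dagger(\mathbf r)L(\mathbf r)\tag{17}$$

in the state $e^{-iHt}\Psi$. We use units in which $m_\pi=1$. The symbol $O(t^{-\infty})$ denotes a quantity whose norm falls faster than any power of $t$. The symbol $\zeta$ denotes a bounded function that decreases faster than any power and may change from line to line.

By a *smeared field* we mean a finite sum of fields integrated with test functions whose Fourier transforms are smooth and compactly supported. The operator $L$ is an example. A smeared field changes the energy by a bounded amount. By (i), it is bounded on states of bounded energy, and all operator norms of smeared fields refer to such states. Splitting each test function into a localized part and a tail, one finds from locality and the energy bound that

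$$\big\|[A(\mathbf y),A'(\mathbf y')\}\big\|\le\zeta(\mathbf y-\mathbf y').\tag{18}$$

Here $A(\mathbf y)$ is the spatial translate of $A$. The bracket is the anticommutator for two fermionic fields and the commutator otherwise.

**The counter is bounded uniformly in $t$.** This is Buchholz's lemma [14], whose short proof we include. Let $b(E)$ be the supremum of $\langle\Phi|N_t|\Phi\rangle$ over unit vectors of energy at most $E$. It is the squared norm of the map $\Phi\mapsto L(\mathbf r)\Phi$ into vector-valued functions on the ball $|\mathbf r|\le2t$. It is therefore also the squared norm of the adjoint map, which acts on functions $\xi(\mathbf r)$ with energies at most $E-m_0$. For such functions, (18) gives

$$\Big\|\int d^3r\,L^\dagger(\mathbf r)\xi(\mathbf r)\Big\|^2\le\int d^3r\,d^3r'\Big[\|L(\mathbf r')\xi(\mathbf r)\|\,\|L(\mathbf r)\xi(\mathbf r')\|+\zeta(\mathbf r-\mathbf r')\,\|\xi(\mathbf r)\|\,\|\xi(\mathbf r')\|\Big].$$

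Applying the Cauchy-Schwarz inequality to both terms, we obtain

$$b(E)\le b(E-m_0)+\int d^3r\,\zeta(\mathbf r).\tag{19}$$

Since $b(E)=0$ for $E<m_0$, iteration bounds $b(E)$ independently of $t$.

**The counter reading tends to $Y$.** By (ii), (iii), and the mass gap, $\Psi$ is a finite sum of outgoing states $|w\rangle$. Each has a fixed hadron content and a square-integrable wave function $w(\mathbf p_1,\dots,\mathbf p_k)$ of compact support. Fix $0<\kappa<1/2$, put $\delta=t^{-\kappa}$, and define

$$w_\delta=(w*j_\delta)\prod_{i<j}\chi\Big(\frac{\mathbf v_i-\mathbf v_j}\delta\Big),\qquad\mathbf v_i=\frac{\mathbf p_i}{\omega_i}.\tag{20}$$

Here $j_\delta$ is an even, compactly supported mollifier of width $\delta$. The smooth function $0\le\chi\le1$ vanishes in the unit ball and equals one outside the ball of radius two. Let $\Psi_\delta$ be the corresponding state. For large $t$, its energy is below $3M/2$.

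Coinciding velocities form a set of measure zero, so $\|\Psi-\Psi_\delta\|\to0$. If $w\in H^\nu$, then

$$\|\Psi-\Psi_\delta\|=O(\delta^\nu).\tag{21}$$

For the mollification, this follows from Plancherel's theorem. For the cutoff, fix all momenta except $\mathbf p_i$. The region $|\mathbf v_i-\mathbf v_j|\le2\delta$ then has volume $O(\delta^3)$. By Hölder's inequality and the embedding $H^\nu(\mathbb R^3)\subset L^{6/(3-2\nu)}(\mathbb R^3)$, its contribution to the squared norm is $O(\delta^{2\nu})$.

For $t'\ge t$, consider the freely propagated wave function

$$u_{t'}(\mathbf y_1,\dots,\mathbf y_k)=\int\frac{d^{3k}p}{(2\pi)^{3k/2}}\;w_\delta\;e^{i\sum_i(\mathbf p_i\cdot\mathbf y_i-\omega_it')} .$$

We have $|\partial^\alpha w_\delta|\le C_\alpha\delta^{-|\alpha|-3k/2}$. Let $d$ be the distance of $(\mathbf y_1,\dots,\mathbf y_k)$ from the set of points $t'(\mathbf v_1,\dots,\mathbf v_k)$ allowed by the support of $w_\delta$.

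If $d\ge t'\delta/4$, each integration by parts gains a factor of order $1/(\delta d)+t'/d^2\le5/(\delta d)$, and $\delta d\ge t'^{\,1-2\kappa}/4$. This region thus contributes $O(t'^{-\infty})$ to $\int|u_{t'}|$. If $d<t'\delta/4$, then $|\mathbf y_i-\mathbf y_j|\ge t'^{\,1-\kappa}/2$ and $|\mathbf y_i|\le5t'/4$. This region contributes at most a power of $t'$ to $\int|u_{t'}|$. Hence, uniformly in $t\le t'$,

$$\int d^{3k}y\,|u_{t'}|\Big[\sum_{i<j}\zeta(\mathbf y_i-\mathbf y_j)+\sum_i\int_{|\mathbf r|>2t'}d^3r\,\zeta(\mathbf r-\mathbf y_i)\Big]=O(t'^{-\infty}).\tag{22}$$

Now let $A_i$ be smeared fields such that $A_i\Omega$ is a one-hadron state of the $i$th species, with wave function $(2\pi)^{-3/2}\gamma_i(\mathbf p)$. The Haag-Ruelle construction [19] defines the outgoing states by

$$\big|w_\delta\,\gamma_1\cdots\gamma_k\big\rangle=\lim_{t'\to\infty}e^{iHt'}\int d^{3k}y\;u_{t'}\,A_1(\mathbf y_1)\cdots A_k(\mathbf y_k)\Omega .$$

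Differentiating the expression on the right with respect to $t'$ replaces one $A_i$ at a time by a smeared field whose test function is multiplied by $i(p^0-\omega_i)$. This field annihilates $\Omega$. Moving it to the right leaves only brackets of the form (18), so the derivative is $O(t'^{-\infty})$ by (22). Integration from $t$ to infinity gives

$$e^{-iHt}\big|w_\delta\,\gamma_1\cdots\gamma_k\big\rangle=\int d^{3k}y\;u_t\,A_1(\mathbf y_1)\cdots A_k(\mathbf y_k)\Omega+O(t^{-\infty}).\tag{23}$$

By (ii), we may choose $\gamma_i=1$ for energies below $3M/2$ and $\gamma_i=0$ above $2M$. The left-hand side is then $e^{-iHt}|w_\delta\rangle$.

We apply $N_t$ to (23). Since $L\Omega=0$, the result is a sum of terms in which one $A_i$ is replaced by its commutator with $L^\dagger L$. Write

$$[L^\dagger(\mathbf r)L(\mathbf r),A_i(\mathbf y)]=\beta_i(\mathbf r-\mathbf y)\,L^\dagger(\mathbf r)+V_i(\mathbf r,\mathbf y),\qquad \beta_i(\mathbf r-\mathbf y)=\langle\Omega|L(\mathbf r)A_i(\mathbf y)|\Omega\rangle .\tag{24}$$

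The function $\beta_i$ decreases rapidly, and it vanishes unless the $i$th species is $h$. Because $L$ maps $A_i\Omega$ to a multiple of the vacuum, $V_i\Omega=0$.

By (18), the norm of $[V_i(\mathbf r,\mathbf y_i),A_j(\mathbf y_j)\}$ is bounded both by $\zeta(\mathbf r-\mathbf y_i)$ and by $\zeta(\mathbf r-\mathbf y_j)+\zeta(\mathbf y_i-\mathbf y_j)$. The geometric mean of these bounds is at most $\zeta(\mathbf r-\mathbf y_i)\,\zeta(\mathbf y_i-\mathbf y_j)$, with a new $\zeta$. Moving $V_i$ to the right and using (22), we see that it contributes $O(t^{-\infty})$.

In the remaining term, (22) allows us to extend the $\mathbf r$ integration to all space. Thus $A_i$ is replaced by the smeared field $\hat A_i=\int d^3r\,\beta_i(\mathbf r)L^\dagger(\mathbf r)$. By (4),

$$\hat A_i\Omega=\int d^3r\;L^\dagger(\mathbf r)|\Omega\rangle\langle\Omega|L(\mathbf r)A_i|\Omega\rangle=NA_i\Omega .$$

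Using (23) once more, now with $\hat A_i$ in place of $A_i$, and summing over $i$, we arrive at

$$N_t\,e^{-iHt}\Psi_\delta=e^{-iHt}N\Psi_\delta+O(t^{-\infty}).\tag{25}$$

The operator $\Delta_t=e^{iHt}N_te^{-iHt}-N$ is symmetric. By (19), it is bounded uniformly in $t$ on states of energy at most $2M$. By (25), $\Delta_t\Psi_\delta=O(t^{-\infty})$. Consequently,

$$\big|\langle\Psi|\Delta_t|\Psi\rangle\big|\le\big|\langle\Psi-\Psi_\delta|\Delta_t|\Psi-\Psi_\delta\rangle\big|+O(t^{-\infty})\le\text{const}\times\|\Psi-\Psi_\delta\|^2+O(t^{-\infty}).\tag{26}$$

This tends to zero. If (21) holds, it is $O(t^{-2\kappa\nu})$.

**The counter reading equals $Y_n$ up to $O(n^{-\infty})$.** We formulate this step for several operators, as required in Sect. 4. Let $K_1,\dots,K_l$ be bounded operators. Let $R(E_0,\dots,E_l)$ be a fixed smooth function that vanishes when any argument exceeds $M$, multiplied by $e^{-iE_it}$ for one index $i$.

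Define $0\le\Theta<\pi$ by $H=E(\Theta)$, so that $\cos j\Theta=T_j(2e^{-\tau H}-1)$. As a function of the angles, $R$ is even and vanishes near $\pm\pi$, and is therefore smooth and periodic. With $c_{j_0\dots j_l}$ its cosine coefficients, the series

$$\sum_{j_0,\dots,j_l}c_{j_0\dots j_l}\,\cos(j_0\Theta)\,K_1\cos(j_1\Theta)\cdots K_l\cos(j_l\Theta)\tag{27}$$

converges in norm. It represents the product $K_1\cdots K_l$ with the energies to the left of, between, and to the right of the factors weighted by $R$.

On the support of $R$, we have $|dE/d\theta|=\sqrt{e^{\tau E}-1}/\tau\le\lambda$. Suppose that the largest index of a coefficient is $j>n=2\lambda t$. In the corresponding angle, the phase is $\pm j\theta$ or $\pm j\theta-tE(\theta)$. Its first derivative has modulus at least $j/2$, and its higher derivatives are $O(j)$. Repeated integration by parts shows that the coefficient is $O(j^{-\infty})$, uniformly in $n$. Truncating all sums in (27) at $n$ therefore causes an error

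$$O(n^{-\infty})\,\|K_1\|\cdots\|K_l\| .\tag{28}$$

Now take $l=1$, the kernel (8), and $K_1=e^{-\tau H}O_\varphi(\mathbf r)e^{-\tau H}$. This operator is bounded by (i), and its norm does not depend on $\mathbf r$. With $\Pi$ the projector on energies at most $M$, (3) gives

$$L(\mathbf r)f(H)e^{-iHt}=\int dt'\,\hat\eta(t')\;\Pi\,e^{(\tau+it')H}\,K_1\,e^{(\tau-it')H}f(H)e^{-iHt}.$$

This integral equals the series (27). For $K_1$ of finite rank, the equality is the spectral theorem. It extends to bounded $K_1$ by strong approximation, since both the series and the integral converge absolutely.

We apply this identity to $e^{-\tau H}J_s\Omega$ and use (10) and (28). Uniformly in $\mathbf r$,

$$\sum_{j,k=0}^nd_{jk}\,e^{-(j+1)\tau H}O_\varphi(\mathbf r)\,e^{-(k+2)\tau H}J_s\Omega=L(\mathbf r)\,e^{-iHt}\Psi+O(n^{-\infty}).\tag{29}$$

The squared norm of the left-hand side, integrated over $|\mathbf r|\le2t$, is $Y_n$. This proves $Y_n\ge0$. The volume of the ball is $O(n^3)$, so

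$$Y_n-Y=\langle\Psi|\Delta_t|\Psi\rangle+O(n^{-\infty}).$$

Together with (26), this proves (12). Choosing $\kappa$ close to $1/2$ proves (13). ∎

As a simple case, take the isovector current and a bin strictly inside $2m_\pi<Q<4m_\pi$. Only two-pion states with distinct velocities occur, and $Y$ is a smeared value of the squared modulus of the timelike pion form factor. If this form factor is smooth, the regularization (20) is unnecessary and $Y_n-Y=O(n^{-\infty})$. This is the window accessible to the finite-volume method of [20]. Formula (11) remains unchanged above all inelastic thresholds.

## 4 Lepton-Hadron and Hadron-Hadron Collisions

The convergence of the counter reading used only that $\Psi$ has bounded energy. To treat another process, it therefore suffices to write $L(\mathbf r)e^{-iHt}\Psi$ in the form (27). Let $L_1$ and $L_2$ be operators of the type (3) for the incoming hadrons, with fields $O_i$, profiles $\varphi_i$, and energy windows $\eta_i$. Their wave packets are $L_i^\dagger\Omega$. We choose $M$ larger than all energies that occur.

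For lepton-hadron scattering, the hadronic state is

$$\Psi=f(H)\,e^{-\tau H}J_s\,L_1^\dagger\Omega .$$

The functions $f$ and $s$ select the momentum transfer, which may be spacelike or, for photoproduction, close to the light cone. Put

$$K_1=e^{-\tau H}O_\varphi(\mathbf r)e^{-\tau H},\qquad K_2=e^{-\tau H}J_se^{-\tau H}.$$

Then $L(\mathbf r)e^{-iHt}\Psi$ is the series (27) applied to $e^{-\tau H}O^\dagger_{1,\varphi_1}\Omega$, with

$$R=e^{\tau(E_0+E_1+2E_2)}\,\eta(E_1-E_0)\,f(E_1)\,\eta_1^*(E_2)\,e^{-iE_1t}.\tag{30}$$

For hadron-hadron scattering, let $\Psi$ be the incoming state formed from the two wave packets, which we take to have disjoint velocity supports. Let $L_{i,t}^\dagger$ be obtained from $L_i^\dagger$ by multiplying its spatial test function in momentum space by $e^{i\omega_it}$, and call the new profile $\varphi_{i,t}$. The incoming version of (23) reads $e^{iHt}\Psi=L_{1,t}^\dagger L_{2,t}^\dagger\Omega+O(t^{-\infty})$. Hence

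$$L(\mathbf r)\,e^{-iHt}\Psi=L(\mathbf r)\,e^{-2iHt}L_{1,t}^\dagger L_{2,t}^\dagger\Omega+O(t^{-\infty}).$$

The first term on the right is the series (27) applied to $e^{-\tau H}O^\dagger_{2,\varphi_{2,t}}\Omega$, with the same $K_1$, with $K_2=e^{-\tau H}O^\dagger_{1,\varphi_{1,t}}e^{-\tau H}$, and with

$$R=e^{\tau(E_0+2E_1+2E_2)}\,\eta(E_1-E_0)\,\eta_1^*(E_1-E_2)\,\eta_2^*(E_2)\,e^{-2iE_1t}.\tag{31}$$

Since the phase is doubled, we now set $t=n/(4\lambda)$. The integrals $\int d^3y\,|\varphi_{i,t}|$ grow at most as a power of $t$, so the truncation error is still $O(n^{-\infty})$ by (28).

In both cases, we truncate the series at degree $n$, take the squared norm, and integrate over $|\mathbf r|\le2t$. The result is a non-negative combination of finitely many time slices of one Euclidean six-point function. By (26), it converges to $\langle\Psi|N|\Psi\rangle$, the yield of hadrons $h$ in the bin. Cross sections follow from such wave-packet yields in the usual way. The rate (13) holds if the outgoing wave functions of $\Psi$ lie in $H^\nu$.

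Factorization is used only in (15). The spectra in $e^+e^-$, lepton-hadron, and hadron-hadron collisions are thus determined independently of it. In principle, the two tests of [2] can therefore be made within QCD, with no fitted FFs. Scaling violations are tested by evaluating (15) at two values of $Q$. Universality is tested by inserting these FFs, together with the parton densities, into the factorized cross sections and comparing with the yields from (30) and (31).

## 5 Inclusive $B$-Meson Production

The description of $B$ mesons in [2] requires $p_T\gg m_b$ and an ansatz for the $b\to B$ FF. The alternative discussed there splits off a perturbative FF, which makes the fixed-order $e^+e^-$ spectrum negative near $x=1$, and fits a low moment of the data [21]. The NNLO calculations [4] also rely on a fitted nonperturbative function.

The $B$ meson is stable in QCD, and we may take $O=\bar q\gamma_5b$. The no-decay condition in (ii) is easily checked for its nearest neighbours. Removing an on-shell $B$ from a $B^*$, $B_s$, or $\Lambda_b$ would leave a mass of at most about 45, 90, or 340 MeV, respectively. The lightest hadronic states with the required quantum numbers are a pion, a kaon, and a nucleon, all of which are heavier. The $B^*$ is itself stable in QCD and counts as a separate species, whose electromagnetic decay is added afterwards.

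Equations (11) and (31) then give the $B$-meson spectra in $e^+e^-$ and $p\bar p$ collisions. No expansion in $\alpha_s$, $m_b/p_T$, or $\Lambda_{\rm QCD}/m_b$ is made, so the result also covers $p_T\lesssim m_b$. Every approximant is non-negative in every bin, including those at the endpoint. For $Q\gg m_b$, (15) gives the FFs of all partons into $B$ mesons.

If the source carries bottom number, as $J=\bar b\,\Gamma q$ does, then $\Psi$ lies in a sector where $H\ge m_B$. To the right of $K_1$ in (27), we may then define $\Theta$ by $H-m_B=E(\Theta)$. The derivation is unchanged, except that $M$ is replaced by $M-m_B$ in $\lambda$. The degree $n$ needed to reach a given time $t$ is then set by the energy above threshold rather than by the total energy.

## 6 Conclusions

Under the assumptions (i)–(iii) of scattering theory, inclusive single-hadron spectra are limits of explicit, non-negative combinations of Euclidean correlators. A four-point function suffices for $e^+e^-$ annihilation, and a six-point function suffices for lepton-hadron and hadron-hadron collisions, however many channels are open. The convergence follows a power law if the amplitudes have any positive Sobolev regularity.

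Combined with factorization, this expresses the quark, antiquark, and gluon FFs of light hadrons and $B$ mesons through Euclidean correlators. The functions that were fitted in [2] and in later global analyses are thus calculable in principle from the parameters of QCD, without real-time simulation.

The result is a formula with a convergence proof, and it supplies no new numerical values for the FFs or for $\alpha_s$. Whether regularized coefficients, of the kind used for total rates [9], can reduce the error amplification (16) enough for a calculation at a few GeV remains to be investigated.
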